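# Attractors and Flutter for a Suspension Bridge in a Potential Flow with the Kutta–Joukowsky Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear hinged-free plate with nonlinear damping is coupled to a three-dimensional incompressible potential flow, which sheds a vortex wake according to the Kutta–Joukowsky condition. We prove that the coupled system is well posed in the energy space and has a compact global attractor at every wind speed. The attractor describes both the plate and the wake, and it is finite-dimensional when the damping is non-degenerate. We also prove that the system flutters: for long spans and suitable parameters, a steady wind sustains periodic bending–torsion oscillations although the flat state is the only equilibrium. The proofs rest on an exact representation of the aerodynamic load, with estimates that are uniform in the spanwise frequency.

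**Keywords:** flow-plate interaction, Kutta–Joukowsky condition, suspension bridges, nonlinear damping, global attractors, flutter.

## 1. Introduction.

**Physical motivation.** A bridge deck has air on both sides, and the edges at which the wind arrives and leaves are free. As the deck moves, vorticity is shed from the trailing edge and continues to act on the deck from downstream. This is the basis of the engineering theory of flutter, due to Theodorsen [17] and applied to bridges by Bleich [3].

The PDE theory of bridge attractors uses a simpler load. Bonheure, Gazzola, Lasiecka and Webster [4] represent the wind by a term $\beta u_y$. Lasiecka, Rodrigues and Roy [13] keep this term and allow nonlinear damping. Here we remove the simplification and solve for the flow together with the plate.

**PDE model.** Let $I=(-1,1)$ and $\Omega=(0,L)\times I$, a dilation of the rectangle in [13]. The deflection satisfies
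$$u_{tt}+\Delta^2u+(\alpha-\delta\|u_x\|^2)u_{xx}+g(\|u_t\|)u_t+f(u)+\rho p=0\quad\text{in }\Omega, \tag{1.1}$$
$$u=u_{xx}=0\ \text{ for }x=0,L,\qquad u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0\ \text{ for }y=\pm1. \tag{1.2}$$
Here $\|\cdot\|$ is the $L^2$ norm, $\alpha\in\mathbb R$, $\delta>0$ and $0<\sigma<1/2$. The constant $\rho>0$ measures the density of the air.

The air fills $(0,L)\times\mathbb R^2$ and has velocity $Ue_y+\nabla\phi$, with $U>0$. The potential $\phi$ is odd in the vertical variable $x_3$, harmonic for $x_3\ne0$, and zero for $x=0,L$. Put $\mu=-\phi|_{x_3=0^+}$. The vertical velocity on $x_3=0$ is then $\Lambda\mu$, where $\Lambda$ is the square root of the Dirichlet Laplacian on $(0,L)\times\mathbb R$. With $D=\partial_t+U\partial_y$, the flow equations are
$$\Lambda\mu=Du,\quad p=D\mu\quad\text{in }\Omega,\qquad \mu=0\ \text{ for }y<-1,\qquad D\mu=0\ \text{ for }y>1. \tag{1.3}$$
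The restriction of $\mu$ to $y>1$ is the *wake*. The amount of vorticity shed into it is fixed by the *Kutta–Joukowsky condition*:
$$p\ \text{ is square integrable near the trailing edge }y=1. \tag{1.4}$$

**Comments about the model.**

1. The flow is linearized and incompressible, as is usual for bridges. It is three-dimensional, and no quasi-steady or strip approximation is made.
2. The condition $\phi=0$ on the side planes describes a free jet. Equivalently, it describes a periodically supported deck whose neighbouring spans move in opposite phase. Our proofs use this condition. They do not cover rigid side walls or compressible flow.
3. The wake is the source of the non-conservative behavior. If (1.4) is replaced by $\mu=0$ for $y>1$, the load is conservative and flutter is impossible (Remark 4.3).

## 2. Assumptions and Functional Settings.

### 2.1. Assumptions.

**Assumption (f).** The function $f$ is locally Lipschitz, and $\tilde f(s)=\int_0^sf$ satisfies
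$$-C(1+s^2)\le\tilde f(s)\le sf(s)+C(1+s^2).$$
This holds whenever $f'$ is bounded below. In particular it covers the hanger force, a multiple of $u^+$.

**Assumption (g).** As in [13], $g(s)=b_0+b_qs^q$, where $q\ge1$, $b_0,b_q\ge0$ and $b_0+b_q>0$.

### 2.2. Functional settings.

We write $\|\cdot\|_s$ for the norm of $H^s(\Omega)$. For $0<s<1/2$, $H^{-s}$ denotes its dual. Let $V=\{u\in H^2(\Omega):u=0\text{ for }x=0,L\}$, with the equivalent scalar product (see [4])
$$a(u,v)=\int_\Omega u_{xx}v_{xx}+u_{yy}v_{yy}+\sigma(u_{xx}v_{yy}+u_{yy}v_{xx})+2(1-\sigma)u_{xy}v_{xy}.$$
Let $A$ be the associated operator, and set
$$\mathsf g(v)=g(\|v\|)v,\qquad \Pi(u)=\frac\delta4\|u_x\|^4-\frac\alpha2\|u_x\|^2+\int_\Omega\tilde f(u).$$
The map $\Pi':V\to L^2$ is Lipschitz on bounded sets. So is $\mathsf g:L^2\to L^2$, and
$$(\mathsf g(v)-\mathsf g(w),v-w)\ge b_0\|v-w\|^2+cb_q\|v-w\|^{q+2}. \tag{2.1}$$

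Let $\kappa_m=m\pi/L$ and $s_m(x)=\sqrt{2/L}\,\sin\kappa_mx$. The *modes* of a function are its coefficients in this basis. On the $m$-th mode, $\Lambda$ acts as $(\kappa_m^2-\partial_y^2)^{1/2}$.

The Dirichlet integral of $\phi$ over $x_3>0$ is $\|\Lambda^{1/2}\mu\|^2$. A sustained motion leaves a wake that does not decay downstream, so we weight this energy. Let $\mathcal W$ be the space of restrictions to $y>1$ of functions $\mu$ with $e^{-\kappa_1y/2}\mu\in\mathcal D(\Lambda^{1/2})$, equipped with the quotient norm. It contains all wakes of finite energy. The phase space is
$$\mathcal H=V\times L^2(\Omega)\times\mathcal W.$$

For a compact time interval $J$, let $\mathcal E(J)=C(J;V)\cap C^1(J;L^2)$ and
$$|u|_J=\sup_J(\|u\|_V+\|u_t\|),\qquad [u]_J=|u|_J^{15/16}\Big(\sup_J\|u\|\Big)^{1/16}.$$
The second quantity will bound the lower order terms.

## 3. Main Results.

### 3.1. Formulation of the results.

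A *time average* means an integral against a function in $C_c^\infty(0,T)$.

**Definition.** A pair $(u,\mu)$ is a *solution* on $[0,T]$ if the following conditions hold.

- We have $u\in\mathcal E([0,T])$, and $\mu=0$ for $y<-1$.
- For $y>1$, $\mu(t,x,y)=\mu_T(x,y+U(T-t))$ with some $\mu_T\in\mathcal W$.
- The time averages of each mode of $\mu$ belong to $H^{1/2}_{\rm loc}(\mathbb R)$, and (1.3), (1.4) hold for each mode after time averaging.
- Equations (1.1), (1.2) hold in variational form, with test functions $\varphi(t)s_m(x)\psi(y)$, where $\varphi\in C_c^\infty(0,T)$ and $\psi\in H^2(I)$.

The *state* at time $t$ is $(u(t),u_t(t),\mu(t)|_{y>1})\in\mathcal H$.

**Theorem 3.1 (Wellposedness).** *Assume (f) and (g). Every initial state in $\mathcal H$ gives a unique global solution. The solutions define a continuous semigroup $S_t$ on $\mathcal H$, which is Lipschitz on bounded sets, locally uniformly in $t$.*

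**Theorem 3.2 (Global attractors).** *Assume (f) and (g), and let $U,\rho>0$ be arbitrary.*

**Part I.** *The system $(\mathcal H,S_t)$ has a compact global attractor $\mathfrak A$.*

**Part II.** *If $g(0)>0$, then $\mathfrak A$ has finite fractal dimension in $\mathcal H$. All trajectories on $\mathfrak A$ satisfy*
$$\|u_t\|_V+\|u_{tt}\|+\|\sqrt{1+y}\,p\|\le C\quad\text{for a.e. }t\in\mathbb R.$$

**Theorem 3.3 (Flutter).** *Let $\alpha=0$ and $f(u)=f_1u$, and fix $\sigma,\delta,q,b_q$. For every sufficiently large $L$ there is a point $(U_*,\rho_*,f_*,b_*)\in(0,\infty)^4$ with the following properties.*

1. *For $(U,\rho,f_1,b_0)$ near this point, zero is the only stationary solution. This remains true if $U$ is decreased.*
2. *Let $U=U_*$ and $\rho=\rho_*$. For every small $\varepsilon>0$ there are parameters $(f_1,b_0)$, tending to $(f_*,b_*)$ as $\varepsilon\to0$, for which the system has a periodic solution*
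$$u=\varepsilon s_1(x)\big(\operatorname{Re}(e^{i\omega t}\varphi_*(y))+o(1)\big),\qquad \omega=\pi U_*/L.$$
*Both the even (bending) part and the odd (torsional) part of $\varphi_*$ are nonzero.*
3. *Every neighbourhood of this point contains a nonempty open set of parameters for which zero is Lyapunov unstable and $\mathfrak A$ contains non-stationary trajectories.*

### 3.2. Discussion.

**About the problem studied.** Attractors for plates coupled to a potential flow are known for a clamped panel set in a rigid wall; see Chueshov, Lasiecka and Webster [8]. That configuration has no wake, and the compressible flow reduces to a finite delay. At subsonic speeds the damped panel converges to the set of equilibria [1, 15]. Theorem 3.3 shows that a bridge deck behaves differently.

The Kutta–Joukowsky condition and free edges are among the open directions emphasized in the survey [6]. Lasiecka and Webster [14] studied wellposedness for a clamped plate under this flow condition. Balakrishnan [2] developed a continuum theory of flutter, largely based on two-dimensional wing sections. We know of no earlier attractor theorem for a plate coupled to a three-dimensional flow with a wake.

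**Why is the problem interesting?** Three features take it outside the abstract framework of [13].

1. The load has infinite memory, defined only implicitly by a mixed boundary value problem.
2. The pressure behaves like $(1+y)^{-1/2}$ at the leading edge, which is free to move. Thus $p\notin L^2(\Omega)$ in general, even for smooth motions, and its work is not an $L^2$ pairing with $u_t$.
3. Under superlinear damping a large energy $B$ relaxes slowly. An energy supply of size $o(B)$ per unit time is therefore not small enough to give an absorbing set.

Theorem 4.1 handles the first point. It is a version of Theodorsen's solution with spanwise dependence. Such problems are classical in aerodynamics [9]; what we need are estimates uniform over all modes. Identity (4.2) is a Pohozaev identity of the type found by Ros-Oton and Serra [16], and the factorization used to prove it is that of the Wiener–Hopf method. For the other two points we use Young's integral [18] and a barrier argument on long time intervals, in the spirit of [11, 13]. The passage from estimates to attractors follows [5, 7].

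**Organization of the paper.** Section 4 computes the load and proves local wellposedness. Section 5 completes the proof of Theorem 3.1 and proves Theorem 3.2. Section 6 proves Theorem 3.3. The proof of Theorem 4.1 is independent of these sections and is given in Section 7.

## 4. Preliminaries.

### 4.1. Supporting results: the aerodynamic load.

First consider one mode, so that $\Lambda=(\kappa^2-\partial_y^2)^{1/2}$ with $\kappa>0$. Let $\tilde H^s$ consist of the elements of $H^s(\mathbb R)$ supported in $\bar I$. Define $Gw\in\tilde H^{1/2}$ by $\Lambda Gw=w$ in $I$. By the Lax–Milgram lemma, $G$ is symmetric and positive, and
$$\|Gw\|_{H^{1/2}}\le C\|w\|_{H^{-1/2}(I)} \tag{4.1}$$
with $C$ independent of $\kappa$.

**Theorem 4.1.** *There are real functions $h_\pm$ supported in $\bar I$, with $h_+(y)=h_-(-y)$, and functions $Q,R$, holomorphic in $\operatorname{Re}\zeta>-\kappa$ and real on the real axis, with the following properties. We write $k_\pm(w)=\int_Iwh_\pm$. All constants are independent of $\kappa$.*

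*(i) $|h_-(y)|\le C\sqrt{(1-y)/(1+y)}$, and $\sqrt{\pi(1+y)}\,h_-(y)\to1$ as $y\downarrow-1$.*

*(ii) For $w\in H^1(I)$,*
$$(Gw)'=G(w')+k_-(w)h_--k_+(w)h_+.$$

*(iii) For $\operatorname{Re}\zeta>0$, the function*
$$\mu_\zeta(y)=\int_{-\infty}^ye^{-\zeta(y-y')}\big(h_++R(\zeta)h_-\big)(y')\,dy'$$
*satisfies $\Lambda\mu_\zeta=0$ in $I$ and $\mu_\zeta(1)=1/Q(\zeta)$.*

*(iv) $|R(\zeta)|\le C|\kappa+\zeta|^{-1}$, and*
$$2^{-1/2}|\kappa+\zeta|^{1/2}\le|Q(\zeta)|\le|\kappa+\zeta|^{1/2}+C|\kappa+\zeta|^{-1/2}.$$

*(v) $R(\zeta)\to1$ as $(\kappa,\zeta)\to0$ with $\operatorname{Re}\zeta\ge0$.*

Multiplying (ii) by $v\in H^1(I)$ and integrating by parts gives
$$(Gw',v)+(w,Gv')=k_+(w)k_+(v)-k_-(w)k_-(v). \tag{4.2}$$

We now let $G$ act on functions on $\Omega$ mode by mode, with $\kappa=\kappa_m$. Put $K_\pm w=(k_\pm(w_m))_{m\ge1}$, and write $|\cdot|$ for the $\ell^2$ norm. By (i), the functions $h_\pm$ are uniformly bounded in $L^r(I)$ for each $r<2$. The Sobolev embedding and (4.1) give
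$$|K_\pm w|\le C_\varepsilon\|w\|_\varepsilon\quad(\varepsilon>0),\qquad \|Gu_{yy}\|\le C\|u\|_{13/8}. \tag{4.3}$$
Define
$$M=1+\rho G,\qquad \mathcal Cv=2Gv_y+K_-^*K_-v,\qquad \mathcal C^\sharp=2K_+^*K_+-\mathcal C.$$
Both $\mathcal C$ and $\mathcal C^\sharp$ are bounded from $H^1$ to $H^{-1/8}$. By (4.2),
$$\langle\mathcal Cv,w\rangle=\langle\mathcal C^\sharp w,v\rangle,\qquad \langle\mathcal Cv,v\rangle=|K_+v|^2. \tag{4.4}$$

Let $\mathcal R$ and $\mathcal Q$ act on $\ell^2$-valued functions of time by multiplying the Laplace transform of the $m$-th component by $R_m(\lambda/U)$ and $Q_m(\lambda/U)$. Put $\theta=U\kappa_1/2$. By (iv), $|R_m(\lambda/U)|\le C/(1+|\lambda|)$ for $\operatorname{Re}\lambda\ge-\theta$, uniformly in $m$. The Paley–Wiener and Plancherel theorems show that $\mathcal R$ is causal and that, for every $T$,
$$\|e^{\theta t}\mathcal R\eta\|_{H^1(-\infty,T)}\le C\|e^{\theta t}\eta\|_{L^2(-\infty,T)}. \tag{4.5}$$
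The history of $\eta$ is $\eta^t(s)=\eta(t+s)$, $s<0$. Its norm is given by
$$\|\eta^t\|^2=\int_{-\infty}^0e^{2\theta s}|\eta(t+s)|^2ds.$$

**Proposition 4.2.** *Write the wake as $\mu(t,x,y)=\Gamma(t-(y-1)/U,x)$, and let $\eta=\mathcal Q\Gamma$.*

*(a) The map $\mu(t)|_{y>1}\mapsto\eta^t$ is an isomorphism of $\mathcal W$ onto the space of histories.*

*(b) Problem (1.1)–(1.4) is equivalent to*
$$Mu_{tt}+Au+\rho U\partial_t\mathcal Cu+\mathsf g(u_t)+\Pi'(u)=\mathcal F,\qquad \eta=\partial_tK_+u+UK_+u_y\quad(t>0), \tag{4.6}$$
*where*
$$\mathcal F=-\rho U^2(Gu_{yy}+K_-^*K_-u_y)-\rho UK_-^*\mathcal R\eta.$$

*Proof.* (a) On the line $\operatorname{Re}\zeta=-\kappa_1/2$, (iv) gives $|Q_m(\zeta)|^2\asymp(\kappa_m^2+|\operatorname{Im}\zeta|^2)^{1/2}$. Hence, on the whole time axis, the weighted $L^2$ norm of $\eta$ is equivalent to the weighted energy norm of $\Gamma$. By (iv) both $\mathcal Q$ and $\mathcal Q^{-1}$ are causal. They therefore induce isomorphisms between the spaces of restrictions to the past.

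(b) Fix a mode and put $w=Du$. Let $h(t,y)=\eta(t)h_+(y)+(\mathcal R\eta)(t)h_-(y)$, and
$$\mu_1(t,y)=\int_{-\infty}^yh\big(t-(y-y')/U,\,y'\big)\,dy'.$$
Then $D\mu_1=Uh$. In particular the time averages of $\mu_1$ lie in $W^{1,4/3}_{\rm loc}\subset H^{1/2}_{\rm loc}$.

If $\eta\in C_c^\infty(\mathbb R)$, the Laplace transform and (iii) give $\Lambda\mu_1=0$ in $I$ and $\mu_1(t,1)=\mathcal Q^{-1}\eta=\Gamma$. These identities extend to general $\eta$ by density. Indeed, the map $e^{\theta t}\eta\mapsto e^{\theta(t-y/U)}\mu_1$ is bounded from $L^2_t$ to $L^\infty_yL^2_t$, and $\Lambda\psi=O(e^{-\kappa|y|})$ for $\psi\in C_c^\infty(I)$.

Suppose now that $\mu$ satisfies (1.3). A time average of $\mu-Gw-\mu_1$ lies in $\tilde H^{1/2}$ and is annihilated by $\Lambda$ in $I$, so it vanishes. Conversely, $Gw+\mu_1$ satisfies (1.3). Thus (1.3) amounts to $\mu=Gw+\mu_1$, and (ii) gives
$$p=GDw+U\big(k_-(w)+\mathcal R\eta\big)h_-+U\big(\eta-k_+(w)\big)h_+. \tag{4.7}$$
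After time averaging, the first two terms are square integrable near $y=1$, while $h_+$ is not. So (1.4) is equivalent to $\eta=k_+(w)$. Substituting (4.7) in (1.1) gives (4.6). Since finite sums of modes are dense in $V$, the equation holds in $\mathcal D'(0,T;V')$. ∎

From now on we identify the state with $(u,u_t,\eta^t)$.

**Remark 4.3.** If there were no wake, we would have $p=DGDu$. For smooth motions this gives
$$\langle p,u_t\rangle=\tfrac12\tfrac d{dt}\big[(Gu_t,u_t)-U^2(Gu_y,u_y)\big].$$
The air would then do no work over a period, and the damping would exclude non-constant periodic motions.

### 4.2. Supporting lemmas: the work of the load.

We interpolate between $L^2$ and $H^2$, and use $\|u(t)-u(t')\|\le\min\{|t-t'|\,|u|_J,\ 2\sup_J\|u\|\}$. This gives
$$\|u\|_{C^\vartheta(J;H^s)}\le C|u|_J^{s/2+\vartheta}\Big(\sup_J\|u\|\Big)^{1-s/2-\vartheta} \tag{4.8}$$
for $s,\vartheta\ge0$ with $s/2+\vartheta\le1$. The constant does not depend on $J$.

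**Lemma 4.4.** *Let $J=[t_0,t_1]$ and $u\in\mathcal E(J)$. Let $\eta^{t_0}$ be given, and define $\eta$ on $J$ by (4.6). If $J'\subset J$ has length at most one and left endpoint $t$, then for $0<\varepsilon\le1/8$,*
$$\|\mathcal F\|_{C^{1/8}(J';H^{-\varepsilon})}\le C_\varepsilon\big([u]_J+e^{-\theta(t-t_0)}\|\eta^{t_0}\|\big).$$

*Proof.* For the instantaneous terms, use (4.3) and (4.8) with $(s,\vartheta)=(13/8,1/8)$. For the memory term, write $\eta=\eta1_{t<t_0}+\psi_1'+\psi_2$, where
$$\psi_1=K_+(u-u(t_0))1_{t>t_0},\qquad \psi_2=UK_+u_y1_{t>t_0}.$$
By causality we may extend $\psi_1$ and $\psi_2$ as constants beyond $t_1$. By (4.8), $\|\psi_1\|_{C^{3/4}}+\sup|\psi_2|\le C[u]_J$.

The contribution of $\eta1_{t<t_0}$ is bounded by (4.5) and the embedding $H^1\subset C^{1/2}$. Estimate (4.5) also gives $\|\mathcal R\psi\|_{H^1(s-3,s)}\le C\sup|\psi|$ for all $s$, which handles $\psi_2$.

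Finally, apply this last bound to $\psi_1$ and to its time differences. It shows that $\mathcal R\psi_1'$ is locally bounded by $C[u]_J$ in the Besov space $B^{3/4}_{2,\infty}$, which embeds in $C^{1/4}$. ∎

Young's theorem [18] states that a Riemann–Stieltjes integral $\int\langle F,du\rangle$ exists when the Hölder exponents of $F$ and $u$ add up to more than one. It also bounds the integral by the product of the Hölder norms. The proof applies to any bounded bilinear pairing. For $|J|\le1$ we obtain
$$\Big|\int_J\langle F,du\rangle\Big|\le C|J|^{11/12}\|F\|_{C^{1/10}(J;H^{-1/8})}\|u\|_{C^{11/12}(J;H^{1/8})}. \tag{4.9}$$
By (4.8), the last factor is at most $C|u|_J^{47/48}(\sup_J\|u\|)^{1/48}\le C|u|_J$.

We also need a version that involves the dissipation. For $N\ge1$, let $P_N$ be the spectral projection of $A$ on $[0,N^4]$. Then $\|P_Nv\|_\varepsilon\le CN^\varepsilon\|v\|$ and $\|(1-P_N)u\|\le N^{-2}\|u\|_V$. Estimating the contribution of $P_Nu$ directly, and that of $(1-P_N)u$ by (4.9), we get
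$$\Big|\int_J\langle F,du\rangle\Big|\le C\|F\|_{C^{1/8}(J;H^{-\varepsilon})}\Big(N^\varepsilon\int_J\|u_t\|+N^{-1/24}|u|_J\Big). \tag{4.10}$$

Let $E_0(u)=\frac12(Mu_t,u_t)+\frac12a(u,u)$.

**Lemma 4.5.** *Suppose that $u\in\mathcal E(J)$ solves*
$$Mu_{tt}+Au+\rho U\partial_t\mathcal Cu=F_0+F_1,$$
*where $F_0\in C(J;L^2)$ and $F_1\in C^{1/8}(J;H^{-1/8})$. Then $K_+u_t:=\partial_tK_+u$ belongs to $L^2(J;\ell^2)$. For $s\le t$ in $J$,*
$$E_0(u)\Big|_s^t+\rho U\int_s^t|K_+u_t|^2=\int_s^t(F_0,u_t)+\int_s^t\langle F_1,du\rangle, \tag{4.11}$$
$$(Mu_t,u)\Big|_s^t+\int_s^t\big(a(u,u)-(Mu_t,u_t)\big)+\rho U\int_s^t\langle\mathcal C^\sharp u,du\rangle=\int_s^t\langle F_0+F_1,u\rangle. \tag{4.12}$$

*Proof.* Mollify in time. For the mollified functions, both identities follow from (4.4). On interior subintervals the mollifications of $u$, $F_0$ and $F_1$ converge in $\mathcal E$, $C(L^2)$ and $C^{1/10}(H^{-1/8})$ respectively. Identity (4.11) for the difference of two mollifications shows that the mollified $K_+u_t$ converge in $L^2$. We pass to the limit using (4.9), and reach the endpoints of $J$ by continuity. ∎

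By (4.8) and (4.9), the term containing $\mathcal C^\sharp$ is at most $C[u]_J|u|_J$ on each interval of length at most one.

### 4.3. Local wellposedness.

Let $J=[0,T]$ with $T\le1$. For prescribed $F_0,F_1$ as in Lemma 4.5, consider
$$Mu_{tt}+Au+\rho U\partial_t\mathcal Cu+\mathsf g(u_t)=F_0+F_1. \tag{4.13}$$
By (2.1) and (4.4), the map $\mathcal B=\rho U\mathcal C+\mathsf g:V\to V'$ is continuous and monotone. Hence $M+A+\mathcal B$ is onto, by the Minty–Browder theorem. It follows that
$$(u,v)\mapsto\big(-v,\ M^{-1}(Au+\mathcal Bv)\big)$$
is maximal monotone on $V\times L^2$ with the energy norm. Its domain is dense, because $A^{-1}(L^2-\mathcal Bv)$ is dense in $V$ for each $v\in V$. So (4.13) has strong solutions for data in this domain and smooth $L^2$-valued forces.

Let $z$ be the difference of two solutions, with forces $F_i$ and $\tilde F_i$. By (4.11), (4.9) and monotonicity,
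$$|z|_J+\|K_+z_t\|_{L^2(J)}\le C\Big(E_0(z)(0)^{1/2}+\|F_0-\tilde F_0\|_{L^1(J;L^2)}+T^{11/12}\|F_1-\tilde F_1\|_{C^{1/10}(J;H^{-1/8})}\Big).$$
Smooth $L^2$-valued forces approximate $F_0$ and $F_1$ in these norms. Thus (4.13) has a unique solution in $\mathcal E(J)$ for all data in $V\times L^2$.

Now take $F_0=-\Pi'(u)$ and $F_1=\mathcal F$. By Lemma 4.4 and the last estimate, the resulting map is a contraction on a ball of $\mathcal E(J)$. The admissible $T$ depends only on the norm of the initial state. Lemma 4.5 gives $\eta\in L^2(J)$. The same estimate gives uniqueness and locally Lipschitz dependence of $(u,\eta)$ on the initial state. To finish the proof of Theorem 3.1, it remains to bound the state, which we do next.

## 5. Attractor: Proof of Theorem 3.2.

### 5.1. Proof of Part I.

#### 5.1.1. Ultimate dissipativity.

We have $\|u\|\le C\|u_x\|$ on $V$. By Assumption (f), we can therefore choose $C_0$ so that $E=E_0(u)+\Pi(u)+C_0$ satisfies
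$$1+E_0(u)+c\|u\|^4\le E\le(Mu_t,u_t)+a(u,u)+(\Pi'(u),u)+C. \tag{5.1}$$
In this subsection we set $q=0$ if $b_q=0$. In all cases,
$$(\mathsf g(v),v)\ge c\|v\|^{q+2},\qquad \|\mathsf g(v)\|\le C(1+\|v\|^{q+1}).$$

**Lemma 5.1.** *There are $B_0,\tau_0\ge1$ with the following property. Let $B\ge B_0$, $\tau=\tau_0B^{q/(2q+2)}$ and $t_0\le s\le t\le s+\tau$. Suppose that*
$$E\le B\ \text{ on }[t_0,t],\qquad e^{-\theta(s-t_0)}\|\eta^{t_0}\|\le B^{1/4}.$$
*Then*
$$E(t)+c\int_s^t\big(\|u_t\|^{q+2}+|K_+u_t|^2\big)\le E(s)+B/4. \tag{5.2}$$
*If $t=s+\tau$, then also $E(t)\le B/2$.*

*Proof.* On $[t_0,t]$, (5.1) gives $|u|\le CB^{1/2}$ and $\|u\|\le CB^{1/4}$, so $[u]\le CB^{31/64}$. By Lemma 4.4, the norm of $\mathcal F$ is at most $C_\varepsilon B^{31/64}$ on every subinterval of $[s,t]$ of length at most one. Apply (4.10) on such subintervals with $N=B^{24}$ and $24\varepsilon=1/128$. This gives
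$$\Big|\int_s^t\langle\mathcal F,du\rangle\Big|\le CB^{63/128}\int_s^t\|u_t\|+C\tau.$$
By Young's inequality, the right side is bounded by half of $\int_s^t(\mathsf g(u_t),u_t)$ plus
$$C\tau B^{\frac{63}{128}\cdot\frac{q+2}{q+1}}\le C\tau_0B^{127/128}.$$
So (5.2) follows from (4.11) once $B_0$ is large in terms of $\tau_0$.

Now let $t=s+\tau$. By (5.2), $\int_s^t\|u_t\|^{q+2}\le CB$. Hence
$$\frac1\tau\int_s^t\|u_t\|^2\le1+\frac{CB}{\tau},\qquad \frac1\tau\int_s^t\|\mathsf g(u_t)\|\le C+C\Big(\frac B\tau\Big)^{\frac{q+1}{q+2}}\le CB^{1/2}.$$
Inserting these bounds in (4.12) and using (5.1), we find
$$\frac1\tau\int_s^tE\le C\big(B/\tau_0+B^{63/64}\big).$$
The right side is at most $B/4$ if we choose first $\tau_0$ and then $B_0$ large. Thus $E(s')\le B/4$ for some $s'\in[s,t]$. Applying (5.2) on $[s',t]$ completes the proof. ∎

Given a bounded set of initial states, choose $B\ge B_0$ such that $E(0)\le B/2$ and $\|\eta^0\|\le B^{1/4}$ on this set. As long as $E\le B$, the lemma applied on consecutive intervals of length $\tau$ gives $E\le3B/4$. Hence the level $B$ is never reached.

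By (5.2), the integral of $|\eta|^2$ over a unit interval is at most $CB$. Therefore
$$\|\eta^t\|^2\le e^{-2\theta(t-s)}\|\eta^s\|^2+CB. \tag{5.3}$$
This proves Theorem 3.1 and shows that bounded sets have bounded orbits.

Next suppose that $E\le B$ on $[t_0,\infty)$ for some $B\ge B_0$. The hypothesis on the history in Lemma 5.1 holds after a time that depends only on $B$ and $\|\eta^{t_0}\|$. After a further time $\tau$ we have $E\le B/2$ permanently. Finitely many repetitions give $E\le B_0$, and then (5.3) eventually holds with $B_0$ in place of $B$. All these times are uniform on bounded sets of initial states. Thus $S_t$ has a bounded absorbing set.

#### 5.1.2. Asymptotic smoothness.

Take two trajectories in a bounded forward invariant set. Let $z=u^1-u^2$, $\xi=\eta^1-\eta^2$, and
$$X(t)=E_0(z)(t)+\|\xi^t\|^2,\qquad \ell=\sup_{[0,T]}\|z\|,\qquad d=\big(\mathsf g(u^1_t)-\mathsf g(u^2_t),z_t\big).$$

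**Lemma 5.2.** *For $T\ge1$, with $C$ independent of $T$,*
$$\int_0^Td\le CX(0)+C_T\ell^2,\qquad X(T)\le\frac CT\Big(X(0)+\int_0^T\|z_t\|^2\Big)+C_T\ell^2. \tag{5.4}$$

*Proof.* Put $n=\alpha-\delta\|u^1_x\|^2$. Both $n$ and $n'=2\delta(u^1_{xx},u^1_t)$ are bounded. Moreover,
$$\|\Pi'(u^1)-\Pi'(u^2)-nz_{xx}\|\le C\|z\|_1,\qquad (z_{xx},z_t)=-\tfrac12\tfrac d{dt}\|z_x\|^2.$$
Let $J=[s,T]$. After an integration by parts in time, the work of $\Pi'(u^1)-\Pi'(u^2)$ on any subinterval of $J$ is at most $C_T[z]_J|z|_J$.

Apply (4.11) to $z$, and use Lemma 4.4 and (4.9) on unit intervals. The factors $e^{-\theta(t-s)}$ have a sum bounded independently of $T$. Therefore
$$|z|_J^2+\int_J\big(d+|K_+z_t|^2\big)\le CE_0(z)(s)+C\|\xi^s\|\,|z|_J+C_T[z]_J|z|_J.$$
For every $\varepsilon>0$ we have $[z]_J\le\varepsilon|z|_J+C_\varepsilon\ell$. Also $|K_+z_y|\le C[z]_J$. Absorbing the terms that contain $|z|_J$, we get
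$$|z|_J^2+\int_J\big(d+|\xi|^2\big)\le CX(s)+C_T\ell^2. \tag{5.5}$$
This proves the first claim. It also gives
$$X(T)\le CX(s)+C_T\ell^2\qquad(0\le s\le T). \tag{5.6}$$

Now apply (4.12) to $z$ on $J=[0,T]$. The terms involving $\mathsf g$ and $\Pi'$ are at most $C_T\ell|z|_J$. Hence
$$\int_0^TE_0(z)\le C|z|_J^2+C\int_0^T\|z_t\|^2+C\|\xi^0\|\,|z|_J+C_T[z]_J|z|_J.$$
We also have $\int_0^T\|\xi^t\|^2dt\le C\|\xi^0\|^2+C\int_0^T|\xi|^2$. Together with (5.5), these bounds give
$$\int_0^TX\le CX(0)+C\int_0^T\|z_t\|^2+C_T\ell^2.$$
Averaging (5.6) over $s$ proves the second claim. ∎

By (2.1), $\|z_t\|^2\le\varepsilon+C_\varepsilon d$ for every $\varepsilon>0$. So (5.4) yields
$$X(T)\le C\varepsilon+C_\varepsilon/T+C_{\varepsilon,T}\,\ell^2.$$
The first two terms can be made arbitrarily small. By the Arzelà–Ascoli theorem, $\ell$ is a precompact pseudometric on the bounded set under consideration. These two facts imply asymptotic smoothness, by the criterion of [7] recalled in [13, Section 5.1.2]. An asymptotically smooth semigroup with a bounded absorbing set has a compact global attractor [5, Proposition 2.2.4 and Theorem 2.3.5]. Part I follows.

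### 5.2. Proof of Part II.

#### 5.2.1. Quasi-stability.

If $b_0>0$, then $\|z_t\|^2\le d/b_0$. For a fixed large $T$, (5.4) gives
$$X(T)\le\tfrac12X(0)+C\sup_{[0,T]}\|z\|^2. \tag{5.7}$$
The map from the initial state to $u\in\mathcal E([0,T])$ is Lipschitz on $\mathfrak A$, and $\sup\|\cdot\|$ is a compact seminorm on $\mathcal E([0,T])$. Thus (5.7) says that the system is quasi-stable on $\mathfrak A$.

#### 5.2.2. Fractal dimension and regularity.

A compact global attractor on which the system is quasi-stable has finite fractal dimension [5, Theorem 3.4.5].

For the regularity, apply (5.7) to a full trajectory on $\mathfrak A$ and its translate by $h$. Taking suprema over time gives
$$\sup_{\mathbb R}X\le C\sup_{t\in\mathbb R}\|u(t+h)-u(t)\|^2\le Ch^2.$$
So $u_t$ is bounded in $V$ and $u_{tt}$ is bounded in $L^2$. The bound on $\sqrt{1+y}\,p$ now follows from (4.7), (4.3), (4.5) and Theorem 4.1(i). ∎

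## 6. Flutter: Proof of Theorem 3.3.

Let $\kappa=\pi/L$. Since $f$ is linear, motions of the form $s_1(x)\varphi(t,y)$, together with their wakes, form an invariant subspace. Let $A_\kappa$ be the restriction of $A$ to this mode. Its form is
$$\int_I\varphi''\psi''+\kappa^4\varphi\psi-\sigma\kappa^2(\varphi\psi''+\varphi''\psi)+2(1-\sigma)\kappa^2\varphi'\psi'.$$
By (4.7), the pressure produced by the motion $e^{U\zeta t}\varphi(y)$ is $U^2e^{U\zeta t}Z(\zeta)\varphi$, where
$$Z(\zeta)\varphi=G(\zeta+\partial_y)^2\varphi+\big(k_-+R(\zeta)k_+\big)(\zeta\varphi+\varphi')\,h_-.$$
This is a lower order perturbation of the form of $A_\kappa$. Hence $A_\kappa+\beta Z(\zeta)$ has compact resolvent, and its simple eigenvalues depend analytically on $(\beta,\zeta)$.

**Lemma 6.1.** *For every sufficiently small $\kappa$ there is $\beta>0$ such that $A_\kappa+\beta Z(i\kappa)$ has an algebraically simple eigenvalue $\nu_*$ with $\operatorname{Im}\nu_*<0$. Its eigenfunction $\varphi_*$ is neither even nor odd.*

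*Proof.* Put $\gamma=(G1,1)$, $k=k_\pm(1)$ and $j=k_-(y)=-k_+(y)$. These numbers are bounded uniformly in $\kappa$. The variational characterization of $\gamma$ shows that it is nonincreasing in $\kappa$, so $\gamma\ge c$ for $\kappa\le1$. Taking $w=y$ and $v=1$ in (4.2) gives $2jk=-\gamma$. In particular, $|k|\ge c$.

Set
$$\zeta=i\kappa,\qquad \beta=8(1-\sigma)\kappa^2/\gamma,\qquad c_1=\beta k^2/\kappa^2,\qquad c_2=6(1-\sigma).$$
Then $c_1\asymp1$ and $c_2>3$. For an affine function $\varphi=\varphi_0+\varphi_1y$, parity gives
$$\langle Z\varphi,1\rangle=\gamma(\zeta^2\varphi_0+2\zeta\varphi_1)+kb,\qquad \langle Z\varphi,y\rangle=\zeta^2(Gy,y)\varphi_1+jb,$$
where $b=(1+R)k(\zeta\varphi_0+\varphi_1)+(1-R)j\zeta\varphi_1$.

By Theorem 4.1(v), $R(i\kappa)\to1$ as $\kappa\to0$. Since $\|1\|^2=2$ and $\|y\|^2=2/3$, the compression of $\kappa^{-2}(A_\kappa+\beta Z)$ to affine functions has the matrix
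$$\mathsf M=\begin{pmatrix}c_1\zeta&c_1\\-2c_2\zeta&-c_2\end{pmatrix},$$
up to a factor $1+o(1)$ in each entry.

Let $|\nu|\le1$. The form of $\kappa^{-2}(A_\kappa+\beta Z)-\nu$ equals $\kappa^{-2}\int\varphi''\bar\psi''$ plus a form that is uniformly bounded on $H^2(I)$. The first term vanishes when either argument is affine. On the $L^2$-orthogonal complement of the affine functions, it is coercive with constant $c\kappa^{-2}$. We can therefore solve for the complementary component, which is $O(\kappa^2)(|\varphi_0|+|\varphi_1|)$.

What remains is the $2\times2$ Schur complement $\mathsf M-\nu+O(\kappa^2)$, which is holomorphic in $\nu$. Its determinant is
$$\nu^2+c_2(1+o(1))\nu+c_1c_2(1+o(1))\,i\kappa.$$
By Rouché's theorem it has exactly one zero in the unit disc, counted with multiplicity. This zero is $\nu=-ic_1\kappa(1+o(1))$. A simple zero of the determinant corresponds to an algebraically simple eigenvalue, so we take $\nu_*=\kappa^2\nu$. Finally, the second row of the system gives $\varphi_1=-2i\kappa(1+o(1))\varphi_0$, so both coefficients are nonzero. ∎

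Fix such a $\kappa$. For a large number $\omega$, define
$$U_*=\omega/\kappa,\qquad \rho_*=\beta/U_*^2,\qquad f_*=\omega^2-\operatorname{Re}\nu_*,\qquad b_*=-\operatorname{Im}\nu_*/\omega.$$
All four numbers are positive.

**Step 1: Stationary solutions.** Consider a stationary solution of the full system, so that $\eta=UK_+u_y$. Testing (4.6) with $u$, and using (4.3) and Theorem 4.1(iv), gives
$$a(u,u)+f_1\|u\|^2\le C_L\,\rho U^2\|u\|_{13/8}\|u\|_{1/8}.$$
By interpolation, $u=0$ whenever $\rho U^2\le2\beta$ and $f_1$ exceeds a constant independent of $\omega$. This proves assertion 1 for large $\omega$.

**Step 2: Higher harmonics.** At the chosen parameters, the linearized equation acts on the harmonic $e^{in\omega t}$ through
$$\mathcal L_n=A_\kappa+\beta Z(in\kappa)-\operatorname{Re}\nu_*-in\operatorname{Im}\nu_*-(n^2-1)\omega^2.$$
Only the last term depends on $\omega$. Since the spectra are discrete, we can choose $\omega$ outside a countable set so that $\mathcal L_n$ is invertible for all $n\ne\pm1$. By Lemma 6.1, zero is a simple eigenvalue of $\mathcal L_1$.

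We claim that for large $\Theta=n\omega$,
$$Y:=\|\varphi\|_2+\Theta\|\varphi\|\le C\|\mathcal L_n\varphi\|. \tag{6.1}$$
To see this, write
$$\mathcal L_n=-\Theta^2M+A_\kappa+f_*+i\Theta(b_*+\rho_*U_*\mathcal C)+\mathcal B_n.$$
Since $\zeta R(\zeta)$ is bounded, $\|\mathcal B_n\varphi\|_{-1/8}\le C\|\varphi\|_{13/8}$ uniformly in $n$. Interpolation gives $\Theta\|\varphi\|_{13/8}\|\varphi\|_{1/8}\le C\Theta^{-1/8}Y^2$. Taking the imaginary part of $\langle\mathcal L_n\varphi,\bar\varphi\rangle$ and using (4.4), we obtain
$$b_*\Theta^2\|\varphi\|^2\le C\Theta^{-1/8}Y^2+\|\mathcal L_n\varphi\|\,Y.$$
The real part then gives the same bound for $\|\varphi\|_2^2$, up to a constant. This proves (6.1). Negative harmonics are treated by complex conjugation.

**Step 3: Periodic solutions.** We use the Lyapunov–Schmidt method with the frequency held fixed. Let $\mathbb T=\mathbb R/(2\pi/\omega)\mathbb Z$, and consider the real spaces
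$$\mathcal X=H^1(\mathbb T;H^2(I))\cap H^2(\mathbb T;L^2(I)),\qquad \mathcal Y=H^1(\mathbb T;L^2(I)).$$
Let $\mathcal L$ be the operator with harmonics $\mathcal L_n$, and put $\Phi=\operatorname{Re}(e^{i\omega t}\varphi_*)$. Let $\psi_*$ be the adjoint eigenfunction, normalized by $(\varphi_*,\psi_*)=1$, and define
$$\mathsf p(\psi)=\frac\omega\pi\int_{\mathbb T}e^{-i\omega t}(\psi(t),\psi_*)\,dt.$$
Then $\mathsf p(\Phi)=1$ and $\mathsf p(\Phi_t)=i\omega$. By Step 2, for each $\psi\in\mathcal Y$ the problem
$$\mathcal L\chi+\hat f\Phi+\hat b\Phi_t=\psi,\qquad \mathsf p(\chi)=0,$$
has a unique solution $(\chi,\hat f,\hat b)\in\mathcal X\times\mathbb R^2$. The solution operator is bounded.

Now put $\varphi=\varepsilon(\Phi+\chi)$, $f_1=f_*+\hat f$ and $b_0=b_*+\hat b$. The nonlinear equation becomes the problem above with
$$\psi=-\hat f\chi-\hat b\chi_t-\varepsilon^2\delta\kappa^4\|\Phi+\chi\|^2(\Phi+\chi)-\varepsilon^qb_q\|\Phi_t+\chi_t\|^q(\Phi_t+\chi_t).$$
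For $q\ge1$, the map $v\mapsto\|v\|^qv$ has a derivative that is Lipschitz on bounded subsets of $L^2$. It is therefore Lipschitz on bounded subsets of $\mathcal Y$. So on a ball of small radius $r$ in $\mathcal X\times\mathbb R^2$, the map to $\psi$ has Lipschitz constant $O(r+\varepsilon)$, and its value at the centre is $O(\varepsilon)$. The contraction principle gives a solution of size $O(\varepsilon)$. This proves assertion 2.

**Step 4: Instability.** Let $\nu(\zeta)$ be the eigenvalue of $A_\kappa+\beta Z(\zeta)$ near $\nu_*$, for $\zeta$ near $i\kappa$. The linearized system has a solution proportional to $e^{\lambda t}$ whenever
$$\lambda^2+b_0\lambda+f_*+\nu(\lambda/U_*)=0.$$
For $b_0=b_*$ and large $\omega$, the root $\lambda=i\omega$ is simple, and $d\lambda/db_0=-\frac12+O(\omega^{-2})$. So $\operatorname{Re}\lambda>0$ when $b_0$ is slightly less than $b_*$. This inequality persists under small changes of all four parameters.

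For such parameters, the estimates of Section 4.3 show that $S_1$ differs from its linearization at zero by a term of quadratic order. The linearization has spectral radius greater than one. These two facts imply Lyapunov instability [12, Theorem 5.1.5]. A compact global attractor is Lyapunov stable, so $\mathfrak A\ne\{0\}$. Together with Step 1, this proves assertion 3. ∎

## 7. Proof of Theorem 4.1.

The kernel of $\Lambda^{-1}$ is $\frac1\pi\int_\kappa^\infty(t^2-\kappa^2)^{-1/2}e^{-t|y|}dt$. Consequently
$$\Lambda\psi(y)=\kappa\psi(y)+{\rm p.v.}\!\int\big(\psi(y)-\psi(y')\big)\mathcal J(y-y')\,dy',$$
where
$$\mathcal J(y)=\frac1\pi\int_\kappa^\infty\sqrt{t^2-\kappa^2}\,e^{-t|y|}dt\le\frac1{\pi y^2}. \tag{7.1}$$
Testing with the negative part of $\psi$ gives a maximum principle: if $\psi\in H^{1/2}(\mathbb R)$, $\Lambda\psi\ge0$ in $I$ and $\psi\ge0$ outside $I$, then $\psi\ge0$.

Let $r(s)=(\pi s)^{-1/2}e^{-\kappa s}1_{s>0}$. Convolution with $r$ is the operator $(\kappa+\partial)^{-1/2}$. Also, $\Lambda r=(\kappa-\partial)^{1/2}\delta_0$ is supported in $s\le0$, where $\delta_0$ is the Dirac mass.

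**Step 1: Construction of $h_\pm$.** The function $b=r*(e^{-s}1_{s>0})$ belongs to $H^{1/2}(\mathbb R)$. For $s>0$ it satisfies $0\le b\le2\sqrt{s/\pi}$ and $\Lambda b=\sqrt{\kappa+1}\,e^{-s}$. Using $b(1\pm y)$ as barriers, we get
$$|Gw(y)|\le C\|w\|_{L^\infty}\sqrt{1-|y|}, \tag{7.2}$$
with $C$ independent of $\kappa$.

Put $r_-(y)=r(y+1)$. Choose a smooth cutoff $0\le\chi\le1$ that equals one for $y\le0$ and zero for $y\ge1/2$, and let $d=(1-\chi)r_-$. Then $\|d\|_{C^2}\le Ce^{-\kappa/2}$, so $\|\Lambda d\|_{L^\infty}\le C$. Define
$$h_-=\chi r_-+G\Lambda d,\qquad v=r_--h_-=d-G\Lambda d,\qquad h_+(y)=h_-(-y).$$
Then $\Lambda v=\Lambda h_\pm=0$ in $I$, and (i) follows from (7.2). The maximum principle gives $v\ge0$. Moreover, $v=0$ for $y<-1$, $v\le C\sqrt{1+y}$ on $I$, and $v=r_-$ for $y>1$.

**Step 2: Proof of (ii).** Let $h\in\tilde H^{-1/2}$ satisfy $\Lambda h=0$ in $I$. Then $\psi=\Lambda^{-1}h$ solves $\psi''=\kappa^2\psi$ in $I$. If $\psi=0$ on $I$, then $\langle h,\Lambda^{-1}h\rangle=0$, because $C_c^\infty(I)$ is dense in $\tilde H^{-1/2}$. Hence $h=0$ in that case. The space of all such $h$ therefore has dimension at most two, and it is spanned by $h_\pm$.

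By density it suffices to consider smooth $w$. Put $\psi=Gw$. The distribution $\psi'-Gw'$ belongs to the space just described, so
$$\psi'=Gw'+a_-h_--a_+h_+$$
for some constants $a_\pm$. To find $a_-$, we use the identity
$$(\kappa-\partial)^{-1/2}\Lambda\psi=r*(\kappa\psi+\psi').$$
We evaluate it at $y=-1+\varepsilon$ for small $\varepsilon>0$, where both sides are continuous.

Near $-1$, the function $\kappa\psi+\psi'-a_-r_-$ is bounded. Since $r*r=e^{-\kappa s}1_{s>0}$, the right side tends to $a_-$ as $\varepsilon\to0$. Splitting $r_-=\chi r_-+d$, we see that the left side equals
$$\int_Iw(y)(\chi r_-)(y-\varepsilon)\,dy+\big(\psi,\Lambda d(\cdot-\varepsilon)\big).$$
This tends to $\int_Iw\,(\chi r_-+G\Lambda d)=k_-(w)$. Thus $a_-=k_-(w)$. By reflection, $a_+=k_+(w)$.

**Step 3: The functions $Q$ and $R$.** For $\psi=h_+$ and for $\psi=v$, set
$$\tilde\psi(t)=\int_{-1}^\infty e^{-t(y+1)}\psi(y)\,dy,\qquad \mathcal S\psi(\zeta)=\frac1\pi\int_\kappa^\infty\frac{\sqrt{t^2-\kappa^2}}{t+\zeta}\,\tilde\psi(t)\,dt.$$
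Define
$$P=\mathcal Sh_+,\qquad Q=\sqrt{\kappa+\zeta}+\mathcal Sv,\qquad R=P/Q.$$
Step 1 gives $|\tilde\psi(t)|\le Ct^{-3/2}$ for all $t>0$. For $\operatorname{Re}\zeta>-\kappa$ we have $\sqrt2\,|t+\zeta|\ge t-\kappa+|\kappa+\zeta|$. Hence
$$|\mathcal S\psi(\zeta)|\le C\int_0^\infty\frac{s^{-1/2}\,ds}{s+|\kappa+\zeta|}\le C|\kappa+\zeta|^{-1/2}.$$
Since $v\ge0$, we have $\operatorname{Re}\mathcal Sv\ge0$. Therefore
$$\operatorname{Re}Q\ge\operatorname{Re}\sqrt{\kappa+\zeta}\ge2^{-1/2}|\kappa+\zeta|^{1/2}.$$
This proves (iv).

**Step 4: Proof of (iii).** The distributions $\Lambda h_\pm$ vanish in $I$. Let $T_\pm$ be their parts supported in $(-\infty,-1]$.

For $\psi=h_+$ or $\psi=v$, we have $\Lambda\psi=-\mathcal J*\psi=O(|1+y|^{-1/2})$ on $y<-1$. There is no additional term supported at $-1$. Indeed, both this function and $\Lambda\psi$ lie in $H^{-1/2}$ near $-1$, and $H^{-1/2}$ contains no nonzero distribution supported at a point. Using (7.1) and the formula for $\Lambda r$, we obtain
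$$\langle T_+,e^{\zeta(y+1)}\rangle=-P(\zeta),\qquad \langle T_-,e^{\zeta(y+1)}\rangle=Q(\zeta). \tag{7.3}$$
The operator $\Lambda$ commutes with the convolution that defines $\mu_\zeta$. So for $y\in I$,
$$\Lambda\mu_\zeta(y)=e^{-\zeta(y+1)}(-P+RQ)=0.$$

It remains to compute $\mu_\zeta(1)$. Let $H_\pm(\zeta)=\int e^{\zeta y}h_\pm\,dy$. Then $\mu_\zeta(1)=W/Q$, where
$$W=e^{-\zeta}(QH_++PH_-).$$
For imaginary $\zeta$, the Fourier transform, (7.3) and reflection give
$$\sqrt{\kappa^2-\zeta^2}\,H_-=e^{-\zeta}Q(\zeta)-e^\zeta P(-\zeta),\qquad \sqrt{\kappa^2-\zeta^2}\,H_+=e^\zeta Q(-\zeta)-e^{-\zeta}P(\zeta). \tag{7.4}$$
Hence, on the imaginary axis,
$$W(\zeta)=\frac{Q(\zeta)Q(-\zeta)-P(\zeta)P(-\zeta)}{\sqrt{\kappa^2-\zeta^2}}.$$
This expression is even and tends to one at infinity. Since $W$ is holomorphic for $\operatorname{Re}\zeta>-\kappa$, it extends to an even entire function. Its definition shows that $W=O(|\zeta|^{1/2})$ for large $\zeta$ with $\operatorname{Re}\zeta\ge0$. By Liouville's theorem, $W\equiv1$. This proves (iii).

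**Step 5: Proof of (v).** Let $k=\int h_\pm$, which is bounded uniformly in $\kappa$. From (7.4) at $\zeta=0$ and from $W(0)=1$, we get
$$Q(0)-P(0)=\kappa k,\qquad Q(0)+P(0)=1/k.$$
Since $Q(0)>0$, it follows that $k>0$ and $Q(0)\ge1/(2k)\ge c$. For $\operatorname{Re}\zeta\ge0$, the bound on $\tilde\psi$ gives
$$|\mathcal S\psi(\zeta)-\mathcal S\psi(0)|\le C\int_0^\infty\frac{|\zeta|\,t^{-1/2}}{t+|\zeta|}\,dt\le C|\zeta|^{1/2}.$$
Also $|\sqrt{\kappa+\zeta}-\sqrt\kappa|\le|\zeta|^{1/2}$. Therefore $|R(\zeta)-1|\le C(\kappa+|\zeta|^{1/2})$ for small $\kappa$ and $\zeta$. ∎
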